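\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Mcal}{\mathcal{M}}

\title[Obstructions for domains with rational Bergman kernel]{Monge--Amp\`ere obstructions for domains with rational Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two flatness conditions on a strongly pseudoconvex hypersurface: the absence of a logarithmic term in the Bergman kernel, and the vanishing of the obstruction to solving Fefferman's Monge--Amp\`ere equation smoothly. In real dimension three, the first condition implies the second. We prove that this implication fails in every higher dimension, even for compact hypersurfaces that bound a domain with rational Bergman kernel. The counterexamples are the sphere bundles of negative vector bundles on the projective line, and we determine exactly which of these are obstruction flat. The proof continues the obstruction function to a complex critical point of the potential, where its pole is governed by a single first-order differential equation.
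\end{abstract}

\maketitle

{\footnotesize\textbf{Keywords:} Bergman kernel, obstruction function, complex Monge--Amp\`ere equation, circle bundle}

\section{Introduction}

A strongly pseudoconvex hypersurface is \emph{Bergman logarithmically flat} if the logarithmic term in Fefferman's expansion of the Bergman kernel \cite{Fef74} vanishes along it to infinite order. It is \emph{obstruction flat} if Fefferman's complex Monge--Amp\`ere equation \cite{Fef76} can be solved along it to infinite order by a smooth defining function. The second condition says that no logarithms occur in the boundary expansion of the Cheng--Yau solution \cite{CY80,LM82,Gra87b}. Spherical hypersurfaces satisfy both conditions.

For hypersurfaces in $\CC^2$, the relation between the two is understood. Graham showed that the boundary value of the logarithmic coefficient of the Bergman kernel is a nonzero constant multiple of the obstruction function \cite{Gra87a}. Hence Bergman logarithmic flatness implies obstruction flatness. In higher dimensions there are non-spherical hypersurfaces of both kinds. To our knowledge, it has remained open whether the implication persists there, either locally or for compact hypersurfaces.

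This article shows that it does not, in any dimension. Let $n\geq 2$ and let $a_1,\dots,a_n$ be positive integers. The unit sphere bundle of $\mathcal O(-a_1)\oplus\dots\oplus\mathcal O(-a_n)$ over $\PP^1$ is a compact strongly pseudoconvex hypersurface of dimension $2n+1$. We prove that it is always Bergman logarithmically flat, and that it is obstruction flat if and only if $a_1=\dots=a_n$ (Theorem~\ref{thm:main}).

\textbf{Further related work.}
Engli\v s and Zhang found non-spherical Bergman logarithmically flat hypersurfaces among the circle bundles over compact Hermitian symmetric spaces \cite{EZ10}. Further examples are due to Loi, Mossa and Zuddas \cite{LMZ14} and to Xiao \cite{Xia23}. Ebenfelt, Xiao and Xu extended the result to all compact locally homogeneous K\"ahler bases \cite{EXX25}, and Lu and Shi studied local rigidity over Hermitian symmetric spaces \cite{LS26}. All of these examples are obstruction flat. Indeed, by \cite{EXX22}, a circle bundle is obstruction flat whenever its base has constant Ricci eigenvalues. We refer to \cite{Hir00} for the invariant theory of the logarithmic term and to \cite{CE18} for obstruction flatness in $\CC^2$.

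Our formula for the Bergman kernel comes from the standard summation method for Hartogs domains \cite{Lig89,BFS99,Huo17}, and we claim no novelty for it. The new step is to show that the obstruction does not vanish. For this we polarize the potential, following Calabi \cite{Cal53}, and rescale it at a point away from the real locus. Weighted rescalings of polarized potentials were used by Lee \cite{Lee26} to study projectively induced K\"ahler--Einstein metrics.

\medskip

Here are the precise definitions. Let $\Omega\subset\CC^{n+1}$ be a smoothly bounded strongly pseudoconvex domain with defining function $r$, positive inside. On the diagonal, its Bergman kernel has the form
\begin{equation}\label{eq:fefferman}
K=\frac{\chi}{r^{n+2}}+\psi\log r,
\qquad \chi,\psi\in C^\infty(\overline\Omega).
\end{equation}
The same expansion holds in local coordinates for the Bergman kernel form of a relatively compact strongly pseudoconvex domain in a complex manifold. It also holds near a smooth strongly pseudoconvex boundary point of any bounded pseudoconvex domain in $\CC^{n+1}$. In all these cases, the Taylor series of $\psi$ at a boundary point depends only on the germ of the boundary \cite{Fef74,BS76,Eng01}. A hypersurface is Bergman logarithmically flat if this series is zero at each of its points.

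Fefferman's operator on positive functions is
\[
J(h)\coloneqq h^{n+2}\det\big(-\partial_i\partial_{\bar j}\log h\big).
\]
A strongly pseudoconvex hypersurface $\Sigma\subset\CC^{n+1}$ locally has a smooth defining function $h$ with $J(h)=1+\eta\, h^{n+2}$, where $\eta$ is smooth. The restriction $\eta|_\Sigma$ is independent of the choice of $h$ and is called the \emph{obstruction function}. A local biholomorphism multiplies it by a positive factor \cite{Fef76,Gra87b}. The hypersurface is obstruction flat if $\eta|_\Sigma=0$.

We proceed as follows. Section~\ref{sec:polarized} extends the obstruction function to complex potentials. In Section~\ref{sec:model}, we show that it is nonzero for one quartic potential in each dimension (Theorem~\ref{thm:model}). Section~\ref{sec:critical} turns this into a criterion in terms of complex critical points (Theorem~\ref{thm:criterion}). We apply the criterion to sphere bundles in Section~\ref{sec:bundles}, and we work out examples in Section~\ref{sec:examples}. Throughout, $n\geq2$ and
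\[
N\coloneqq n+2.
\]

\section{A polarized obstruction function}\label{sec:polarized}

This section writes the obstruction of a circle bundle as an algebraic expression in the derivatives of a potential. Let $\varphi$ be a real analytic, strictly plurisubharmonic function of $z=(z_1,\dots,z_n)$. Set
\[
\rho\coloneqq z_0+\bar z_0-\varphi(z,\bar z),
\qquad
\Sigma_\varphi\coloneqq\{\rho=0\}\subset\CC^{n+1}.
\]
The circle bundle of a negative line bundle with a real analytic metric is locally of this form, with fiber coordinate $e^{-z_0}$.

We look for a defining function $h=\rho\,e^{-f}$, where $f=f(z,\bar z,\rho)$. Subscripts denote derivatives with $z$, $\bar z$ and $\rho$ treated as independent variables. In the coframe $(\partial\rho,dz_1,\dots,dz_n)$, the complex Hessian of $-\log h=f-\log\rho$ is
\[
\begin{pmatrix}
\rho^{-2}+f_{\rho\rho} & f_{\rho\bar j}\\
f_{i\rho} & (\rho^{-1}-f_\rho)\varphi_{i\bar j}+f_{i\bar j}
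\end{pmatrix}.
\]
This coframe has determinant one with respect to $(dz_0,\dots,dz_n)$. Multiplying every row and then the first column by $\rho$, we find that $J(h)$ equals
\begin{equation}\label{eq:M}
\Mcal_\varphi(f)\coloneqq e^{-Nf}\det
\begin{pmatrix}
1+\rho^2f_{\rho\rho} & \rho f_{\rho\bar j}\\
\rho^2f_{i\rho} & (1-\rho f_\rho)\varphi_{i\bar j}+\rho f_{i\bar j}
\end{pmatrix}.
\end{equation}

Formula~\eqref{eq:M} does not need $\varphi$ to be real. We replace $\bar z$ by an independent variable $\zeta\in\CC^n$ and read barred subscripts as derivatives in $\zeta$. A \emph{complex potential} is a holomorphic function $\varphi(z,\zeta)$. We write $\Delta_\varphi\coloneqq\det(\varphi_{i\bar j})$ and work where $\Delta_\varphi\neq0$.

\begin{lemma}\label{lem:recursion}
Let $f=\sum_{k\geq0}f_k(z,\zeta)\rho^k$ be a formal series with $f_0=\frac1N\log\Delta_\varphi$.
\begin{enumerate}
\item[(a)] For $k\geq1$, adding $b(z,\zeta)\rho^k$ to $f$ changes $\Mcal_\varphi(f)$ by
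\[
(k+1)(k-N)\,b\,\rho^k+O(\rho^{k+1}).
\]
\item[(b)] There are unique $f_1,\dots,f_{N-1}$ such that $\Mcal_\varphi(f)=1+O(\rho^N)$. The coefficient of $\rho^N$ in $\Mcal_\varphi(f)$ is then independent of $f_N,f_{N+1},\dots$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\rho=0$, the matrix in~\eqref{eq:M} is block diagonal with blocks $1$ and $(\varphi_{i\bar j})$, and $\Mcal_\varphi(f)=1$. At order $\rho^k$, the exponential contributes $-Nb$, the upper left entry contributes $k(k-1)b$, and the lower right block contributes $-nkb$. The derivatives of $b$ enter only at higher order. Since $k(k-1)-nk-N=(k+1)(k-N)$, we obtain (a). Part (b) follows by solving for $f_1,\dots,f_{N-1}$ in turn.
\end{proof}

\begin{definition}
The \emph{obstruction} $\Ob(\varphi)$ of a complex potential $\varphi$ is the coefficient of $\rho^N$ in Lemma~\ref{lem:recursion}(b).
\end{definition}

For real $\varphi$, the obstruction function of $\Sigma_\varphi$ is $\Delta_\varphi\Ob(\varphi)$, because $h^N=\rho^N/\Delta_\varphi+O(\rho^{N+1})$.

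\begin{lemma}\label{lem:rules}
The obstruction has the following properties.
\begin{enumerate}
\item[(a)] It is a universal polynomial in $1/\Delta_\varphi$ and finitely many derivatives of the functions $\varphi_{i\bar j}$. In particular, it is unchanged when a function of $z$ or a function of $\zeta$ is added to $\varphi$.
\item[(b)] If $T(z,\zeta)=(Az+z^\ast,B\zeta+\zeta^\ast)$ with $A,B\in\mathrm{GL}_n(\CC)$, then $\Ob(\varphi\circ T)=\Ob(\varphi)\circ T$.
\item[(c)] If $\lambda\in\CC\setminus\{0\}$, then $\Ob(\lambda\varphi)=\lambda^{-N}\Ob(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $f_0$ enters~\eqref{eq:M} only through $e^{-Nf_0}=1/\Delta_\varphi$ and through its derivatives. Hence (a) follows from the recursion. For (b), replacing $\varphi$ and $f$ by $\varphi\circ T$ and $f\circ T$ multiplies the determinant in~\eqref{eq:M} by $\det A\det B$. Adding a constant to $f$ removes this factor. For (c), let $\tilde f(\rho)\coloneqq f(\rho/\lambda)+\frac nN\log\lambda$. Each of the last $n$ rows in~\eqref{eq:M} acquires a factor $\lambda$, so $\Mcal_{\lambda\varphi}(\tilde f)(\rho)=\Mcal_\varphi(f)(\rho/\lambda)$.
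\end{proof}

The next statement is due to Ebenfelt, Xiao and Xu \cite{EXX22}. We include a short proof in our notation.

\begin{proposition}\label{prop:ricci}
If the K\"ahler metric with potential $\varphi$ has constant Ricci eigenvalues, then $\Sigma_\varphi$ is obstruction flat.
\end{proposition}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues and set $P(X)\coloneqq\prod_i(X-\lambda_i/N)$. Take $f=f_0+g(\rho)$ and $\Psi\coloneqq g-\log\rho$. Since $-N(f_0)_{i\bar j}$ is the Ricci tensor, \eqref{eq:M} becomes
\[
\Mcal_\varphi(f)=e^{-N\Psi}\,\Psi''\,P(-\Psi').
\]
Choose a real polynomial $Q$ with $Q'(X)=NXP(X)$. It is monic of degree $N$. The right-hand side of $Y'=Y^2Q(1/Y)/P(1/Y)$ is analytic at $Y=0$, with value one. Thus there is an analytic solution $Y=\rho+O(\rho^2)$. Put $X\coloneqq1/Y$ and $\Psi\coloneqq\frac1N\log Q(X)$. Then $X'=-Q(X)/P(X)$, which gives $\Psi'=-X$ and $\Psi''P(X)=Q(X)=e^{N\Psi}$. The function $g=\Psi+\log\rho$ is analytic at zero with $g(0)=0$, and $\Mcal_\varphi(f)=1$.
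\end{proof}

\section{The quartic model}\label{sec:model}

This section contains the central computation. We consider the potential
\begin{equation}\label{eq:model}
\varphi_0\coloneqq\frac{\mu^2}{2}+\sum_{i=2}^{n-1}z_i\zeta_i,
\qquad\text{where}\quad
\mu\coloneqq z_1+\zeta_1+z_n\zeta_n.
\end{equation}
It satisfies $\Delta_{\varphi_0}=\mu$. For $\zeta=\bar z$, it is real and strictly plurisubharmonic where $\mu>0$.

\begin{theorem}\label{thm:model}
For every $n\geq2$, there is a constant $C_n\neq0$ such that
\[
\Ob(\varphi_0)=C_n\,\mu^{-2N}.
\]
\end{theorem}

The proof reduces the Monge--Amp\`ere equation to the following ordinary differential equation.

\begin{lemma}\label{lem:ode}
Let $c\coloneqq2N-1$. No formal series $V\in\CC[[q^{-1}]]$ with constant term one satisfies
\begin{equation}\label{eq:ode}
(Nq+2c)\,V+(q+c)\,qV_q+2N\,\frac{qV_q}{V}=N(q+2).
\end{equation}
\end{lemma}

\begin{proof}
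Write $V=1-W$ with $W=\sum_{k\geq1}w_kq^{-k}$, and set $\dot W\coloneqq qV_q=\sum_{k\geq1}kw_kq^{-k}$. Then~\eqref{eq:ode} reads
\[
q\,(NW-\dot W)=2(N-1)+(4N-1)\dot W-(4N-2)W+2N\dot W\,(W+W^2+\cdots).
\]
The constant terms give $w_1=2$. For $k\geq1$, the coefficients of $q^{-k}$ give
\begin{equation}\label{eq:positive}
(N-k-1)\,w_{k+1}=\big((4N-1)(k-1)+1\big)\,w_k+2N\,R_k(w_1,\dots,w_{k-1}).
\end{equation}
Here $R_k$ is the coefficient of $q^{-k}$ in $\dot W(W+W^2+\cdots)$, which is a polynomial with nonnegative coefficients. By induction, $w_1,\dots,w_{N-1}$ are positive real numbers. For $k=N-1$, the left-hand side of~\eqref{eq:positive} is zero and the right-hand side is positive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By Lemma~\ref{lem:rules}(a), $\Ob(\varphi_0)$ is a rational function. It therefore suffices to compute it where $\zeta=\bar z$ and $\mu>0$. Set
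\[
t\coloneqq z_0+\bar z_0-\sum_{i=2}^{n-1}|z_i|^2,
\qquad\text{so that}\quad \rho=t-\frac{\mu^2}2.
\]
Let $\Phi$ be a function of $t$ and $\mu$. Its complex Hessian is block diagonal in the coframe $(\partial t,\partial\mu,dz_2,\dots,dz_n)$, and its determinant is
\begin{equation}\label{eq:det}
(\Phi_{tt}\Phi_{\mu\mu}-\Phi_{t\mu}^2)\,(-\Phi_t)^{N-4}\,\Phi_\mu.
\end{equation}

We apply this to $\Phi=f-\log\rho$, where
\begin{equation}\label{eq:ansatz}
f=\tfrac1N\log\mu+g(\rho/\mu^2)
\end{equation}
and $g$ is a power series with $g(0)=0$. The identities below hold for polynomial $g$, and hence for formal $g$. Let $y\coloneqq\log(2t/\mu^2)$, so that $\rho/\mu^2=(e^y-1)/2$. With $c=2N-1$, we have
\[
\Phi=-\frac cN\log\mu+G(y),
\qquad
G(y)\coloneqq g\Big(\frac{e^y-1}2\Big)-\log\frac{e^y-1}2.
\]
Primes denote derivatives in $y$. Define the Laurent series
\[
q\coloneqq-2NG'-c=\frac{2N}{y}+O(1).
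\]
Then
\begin{gather*}
-t\,\Phi_t=\frac{q+c}{2N},\qquad \mu\,\Phi_\mu=\frac qN,\\
t^2\Phi_{tt}=\frac{q+c-q'}{2N},\qquad
t\mu\,\Phi_{t\mu}=\frac{q'}N,\qquad
\mu^2\Phi_{\mu\mu}=-\frac{2q'+q}{N}.
\end{gather*}
It follows that $t^2\mu^2(\Phi_{tt}\Phi_{\mu\mu}-\Phi_{t\mu}^2)=D/(2N^2)$, where
\[
D\coloneqq-q'(q+2c)-q(q+c).
\]
We multiply~\eqref{eq:det} by $e^{-N\Phi}=\mu^ce^{-NG}$ and substitute $t=\mu^2e^y/2$. The powers of $\mu$ cancel, leaving
\begin{equation}\label{eq:reduced}
\Mcal_{\varphi_0}(f)=\frac{2}{N^{N-1}}\,D\,q\,(q+c)^{N-4}\,e^{-NG-(N-2)y}.
\end{equation}

In particular, $\Mcal_{\varphi_0}(f)$ is a power series in $\rho/\mu^2$ with constant coefficients. By Lemma~\ref{lem:recursion}(a), the recursion can therefore be carried out among series of the form~\eqref{eq:ansatz}. This shows that $\Ob(\varphi_0)=C_n\mu^{-2N}$ for some constant $C_n$.

Suppose that $C_n=0$. Since $(k+1)(k-N)\neq0$ for $k>N$, the recursion continues and produces a formal series $g$ with $\Mcal_{\varphi_0}(f)=1$. Define
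\[
V\coloneqq\frac{2N\,D}{q\,(q+c)^2}.
\]
As $q$ has a simple pole, $q^{-1}$ is a formal coordinate at $y=0$. Moreover $q'=-q^2/(2N)+O(q)$. Hence $V$ is a power series in $q^{-1}$ with constant term one. By~\eqref{eq:reduced}, the product $q^2(q+c)^{N-2}V$ is a nonzero constant multiple of $e^{NG+(N-2)y}$. Taking logarithmic derivatives gives
\[
\Big(\frac2q+\frac{N-2}{q+c}+\frac{V_q}V\Big)\,q'=NG'+N-2=-\frac{q+3}2.
\]
On the other hand, the definitions of $D$ and $V$ give
\[
-q'\,(q+2c)=\frac{q(q+c)}{2N}\,\big((q+c)V+2N\big).
\]
Eliminating $q'$, we obtain
\[
\Big(Nq+2c+(q+c)\frac{qV_q}V\Big)\big((q+c)V+2N\big)=N(q+3)(q+2c).
\]
Subtract $2N(Nq+2c)$ from both sides. The left-hand side becomes $q+c$ times the left-hand side of~\eqref{eq:ode}. Since $2N=c+1$, the right-hand side becomes $N(q+c)(q+2)$. Thus $V$ solves~\eqref{eq:ode}, contradicting Lemma~\ref{lem:ode}.
\end{proof}

\begin{example}
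Let $n=2$, so that $N=4$. Here $R_1=0$, $R_2=w_1^2$ and $R_3=3w_1w_2+w_1^3$. The recursion~\eqref{eq:positive} yields $(w_1,w_2,w_3)=(2,1,48)$. Its next step would require $0=31\cdot48+8\cdot14=1600$.
\end{example}

\section{Complex critical points and the obstruction}\label{sec:critical}

We now recognize the quartic model as a scaling limit of other potentials. Let $\sigma$ be a real analytic, strictly subharmonic function on a connected neighborhood of $0\in\CC$, with $\sigma(u)=|u|^2+O(|u|^3)$. Let $F$ be a real analytic function on $\RR^{n-1}$ with positive definite Hessian $F''$ and with $\partial_1F>0$. Then
\begin{equation}\label{eq:twisted}
\varphi\coloneqq F\big(z_1+\bar z_1+\sigma(z_n),\ z_2+\bar z_2,\ \dots,\ z_{n-1}+\bar z_{n-1}\big)
\end{equation}
is strictly plurisubharmonic. The derivative $\partial_1F$ has no real zeros, but it may have complex ones.

\begin{theorem}\label{thm:criterion}
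Suppose that $F$ continues analytically along a path from $\RR^{n-1}$ to a point $\xi^\ast\in\CC^{n-1}$ at which
\begin{equation}\label{eq:critical}
\partial_1F(\xi^\ast)=0,\qquad \partial_1^2F(\xi^\ast)\neq0,\qquad \det F''(\xi^\ast)\neq0.
\end{equation}
Let $\varphi$ be as in~\eqref{eq:twisted}. Then the obstruction function of $\Sigma_\varphi$ is nonzero on a dense open subset.
\end{theorem}

\begin{proof}
The obstruction function is real analytic and $\Sigma_\varphi$ is connected. So it suffices to rule out that it vanishes identically. Assume that it does.

Write $x_i\coloneqq z_i+\zeta_i$ and $x'\coloneqq(x_2,\dots,x_{n-1})$. Let $\sigma(z_n,\zeta_n)$ be the polarization of $\sigma$ near the origin. The polarization of $\varphi$ is $F(x_1+\sigma(z_n,\zeta_n),x')$. By Lemma~\ref{lem:rules}(a), there is an integer $m$ such that $\Delta_\varphi^m\Ob(\varphi)$ is a polynomial in the derivatives of $\varphi$. This holomorphic function vanishes for $\zeta=\bar z$, hence identically. Let $\gamma$ be the given path. We continue $\varphi$ along the path with $z_n=\zeta_n=0$ and $z_i=\zeta_i=\gamma_i/2$ for $i<n$. The identity $\Delta_\varphi^m\Ob(\varphi)=0$ persists under this continuation. After translating the endpoint to the origin, it holds for the germ
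\[
F\big(\xi^\ast+(x_1+\sigma(z_n,\zeta_n),\,x')\big).
\]

For small $\delta>0$, define
\[
\varphi^\delta\coloneqq\delta^{-4}\Big[F\big(\xi^\ast+(\delta^2x_1+\sigma(\delta z_n,\delta\zeta_n),\,\delta^2x')\big)-F(\xi^\ast)-\delta^2\sum_{i=2}^{n-1}\partial_iF(\xi^\ast)\,x_i\Big].
\]
By Lemma~\ref{lem:rules}, $\Ob(\varphi^\delta)=0$ wherever $\Delta_{\varphi^\delta}\neq0$. We have $\delta^{-2}\sigma(\delta z_n,\delta\zeta_n)\to z_n\zeta_n$ as $\delta\to0$, and $\partial_1F(\xi^\ast)=0$. Therefore $\varphi^\delta$ converges, uniformly on compact subsets of $\CC^{2n}$, to
\[
\varphi^\ast\coloneqq\tfrac12\,(\mu,x')\,F''(\xi^\ast)\,(\mu,x')^\top,
\]
with $\mu$ as in~\eqref{eq:model}. All derivatives converge as well. By Lemma~\ref{lem:rules}(a), $\Ob(\varphi^\ast)=0$ wherever $\Delta_{\varphi^\ast}\neq0$.

Let $\lambda\coloneqq\partial_1^2F(\xi^\ast)$. Completing the square gives
\[
\varphi^\ast=\frac\lambda2\Big(\big(\mu+\ell(x')\big)^2+B(x')\Big),
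\]
where $\ell$ is a linear form and $B$ is a quadratic form. The form $B$ is nondegenerate because $\det F''(\xi^\ast)\neq0$. We take $z_1+\ell(z_2,\dots,z_{n-1})$ as a new first coordinate, and choose linear coordinates $z_2,\dots,z_{n-1}$ in which $B$ is a sum of squares. We make the same changes in $\zeta$. Since $x_i^2/2=z_i\zeta_i+z_i^2/2+\zeta_i^2/2$, the potential $\varphi^\ast$ becomes $\lambda\varphi_0$ plus a function of $z$ and a function of $\zeta$. Lemma~\ref{lem:rules} now gives $\Ob(\varphi_0)=0$, which contradicts Theorem~\ref{thm:model}.
\end{proof}

\section{Sphere bundles}\label{sec:bundles}

In this section, we construct the counterexamples. We treat bundles over the projective line and over the disk together.

\begin{definition}
Fix positive integers $a=(a_1,\dots,a_n)$ and a sign $\epsilon=\pm1$. For $u\in\CC$ with $1+\epsilon|u|^2>0$ and $v\in\CC^n$, set
\[
\kappa\coloneqq(1+\epsilon|u|^2)^\epsilon,\qquad
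s_i\coloneqq|v_i|^2\kappa^{a_i},\qquad
r\coloneqq1-s_1-\dots-s_n.
\]
We define $\Omega_a^\epsilon\coloneqq\{r>0\}$ and $\Sigma_a^\epsilon\coloneqq\{r=0\}$, both in $\CC^{n+1}$. We denote by $S_a$ the unit sphere bundle of $\bigoplus_i\mathcal O(-a_i)$ over $\PP^1$, with the standard metric on each summand.
\end{definition}

The function $\sigma\coloneqq\log\kappa$ is strictly subharmonic and equals $|u|^2+O(|u|^4)$. The complex Hessian of $-r$ is
\[
\sum_{i=1}^n\kappa^{a_i}\,|dv_i+a_iv_i\,\partial\sigma|^2+\Big(\sum_{i=1}^na_is_i\Big)\sigma_{u\bar u}\,|du|^2.
\]
It is positive semidefinite, and positive definite for $v\neq0$. Hence $\Sigma_a^\epsilon$ is strongly pseudoconvex, and $\Omega_a^{-1}$ is a bounded pseudoconvex domain. The compact hypersurface $S_a$ is covered by two copies of $\Sigma_a^{+1}$, one over each standard chart of $\PP^1$.

\begin{proposition}\label{prop:kernel}
Let $|a|\coloneqq a_1+\dots+a_n$. The Bergman kernel of $\Omega_a^\epsilon$ on the diagonal is the rational function
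\begin{equation}\label{eq:kernel}
K=\frac{n!}{\pi^{n+1}}\;\kappa^{|a|-2\epsilon}\;\frac{(|a|-\epsilon)\,r+(n+1)\sum_ia_is_i}{r^{n+2}}.
\end{equation}
\end{proposition}

\begin{proof}
The domain is a complete Reinhardt domain, so its square integrable monomials $u^jv^\alpha$ form an orthogonal basis of the Bergman space. The integral of $|v^\alpha|^2$ over the fiber above $u$ is
\[
\frac{\pi^n\,\alpha!}{(|\alpha|+n)!}\,\kappa^{-d},
\qquad\text{where}\quad d\coloneqq|a|+\sum_ia_i\alpha_i\geq2.
\]
For $\epsilon=1$, the integral of $|u|^{2j}\kappa^{-d}$ equals $\pi\,j!\,(d-j-2)!/(d-1)!$ when $j\leq d-2$, and it diverges otherwise. For $\epsilon=-1$, it equals $\pi\,j!\,d!/(d+j+1)!$. In both cases, the binomial series shows that the Bergman kernel in $u$ for the weight $\kappa^{-d}$ is $(d-\epsilon)\kappa^{d-2\epsilon}/\pi$. Thus
\begin{align*}
K&=\frac{\kappa^{|a|-2\epsilon}}{\pi^{n+1}}\sum_\alpha\frac{(|\alpha|+n)!}{\alpha!}\Big(|a|-\epsilon+\sum_ia_i\alpha_i\Big)s^\alpha\\
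&=\frac{\kappa^{|a|-2\epsilon}}{\pi^{n+1}}\Big(|a|-\epsilon+\sum_ia_is_i\frac{\partial}{\partial s_i}\Big)\frac{n!}{r^{n+1}},
\end{align*}
which is~\eqref{eq:kernel}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $a_1,\dots,a_n$ be positive integers, and let $\Sigma$ be $S_a$ or $\Sigma_a^{-1}$.
\begin{enumerate}
\item[(a)] The hypersurface $\Sigma$ is Bergman logarithmically flat.
\item[(b)] If $a_1=\dots=a_n$, then $\Sigma$ is obstruction flat.
\item[(c)] Otherwise, the obstruction function of $\Sigma$ is nonzero on a dense open subset.
\end{enumerate}
\end{theorem}

\begin{proof}
Square integrable holomorphic forms of top degree extend across complex hypersurfaces. Hence~\eqref{eq:kernel} with $\epsilon=1$ is the Bergman kernel form of the ball bundle bounded by $S_a$, written over either chart of $\PP^1$. For both signs, $r^{n+2}K$ is smooth up to $\Sigma_a^\epsilon$. Comparing with~\eqref{eq:fefferman}, we see that $r^{n+2}\psi\log r$ is smooth up to $\Sigma_a^\epsilon$. This forces $\psi$ to vanish there to infinite order, proving (a).

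For (b), we may assume by symmetry that $v_n\neq0$. Choose local coordinates with $v_n=e^{-z_0}$, $v_i=z_ie^{-z_0}$ for $i<n$, and $u=z_n$. The hypersurface becomes $\Sigma_\varphi$ with
\[
\varphi=\log(1+|z_1|^2+\dots+|z_{n-1}|^2)+a_1\sigma(z_n).
\]
This is the potential of a product of two K\"ahler--Einstein metrics, so Proposition~\ref{prop:ricci} applies.

For (c), reorder the weights so that $a_1\neq a_n$. Let $e_1,\dots,e_{n-1}$ be the standard basis of $\RR^{n-1}$, and set
\[
b_1\coloneqq a_1e_1,\qquad b_n\coloneqq a_ne_1,\qquad b_i\coloneqq a_ie_1+e_i\quad(1<i<n).
\]
The $n\times n$ matrix $M$ with rows $(1,b_i)$ has determinant $\pm(a_1-a_n)\neq0$. Write $\langle\cdot,\cdot\rangle$ for the standard bilinear form. The formulas
\[
u=z_n,\qquad v_i=\exp\big(-z_0+\langle b_i,(z_1,\dots,z_{n-1})\rangle\big)
\]
define a local biholomorphism onto the set where all $v_i\neq0$. This set meets $\Sigma_a^\epsilon$ in a dense open subset. The preimage of $\Sigma_a^\epsilon$ is $\Sigma_\varphi$, where $\varphi$ has the form~\eqref{eq:twisted} with
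\[
F\coloneqq\log Z,\qquad Z(\xi)\coloneqq\sum_{i=1}^ne^{\langle b_i,\xi\rangle}.
\]
Put $p_i\coloneqq e^{\langle b_i,\xi\rangle}/Z(\xi)$. Then $F''$ is the Schur complement of the upper left entry, which equals one, in $M^\top\operatorname{diag}(p)M$. We obtain
\begin{equation}\label{eq:moments}
\partial_1F=\sum_ia_ip_i,\qquad
\partial_1^2F=\sum_ia_i^2p_i-(\partial_1F)^2,\qquad
\det F''=(a_1-a_n)^2\prod_ip_i.
\end{equation}
On $\RR^{n-1}$ all $p_i$ are positive, so $F''$ is positive definite and $\partial_1F>0$ there.

The function $F$ continues along every path in the connected set $\{Z\neq0\}\subset\CC^{n-1}$. Since $M$ is invertible, every $p\in(\CC\setminus\{0\})^n$ with $\sum_ip_i=1$ comes from a point of this set. Indeed, solving $M(\xi_0,\xi)^\top=(\log p_i)_i$ gives such a point $\xi$, with $Z(\xi)=e^{-\xi_0}$. By~\eqref{eq:moments}, condition~\eqref{eq:critical} therefore asks for a vector $p$ with nonzero entries and
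\[
\sum_ip_i=1,\qquad\sum_ia_ip_i=0,\qquad\sum_ia_i^2p_i\neq0.
\]
The two equations determine $p_1$ and $p_n$ as affine functions of $p_2,\dots,p_{n-1}$. When the latter are zero, we get
\[
p_1=\frac{a_n}{a_n-a_1},\qquad p_n=\frac{a_1}{a_1-a_n},\qquad\sum_ia_i^2p_i=-a_1a_n.
\]
These three numbers are nonzero, and they remain so for small nonzero $p_2,\dots,p_{n-1}$. Thus a point $\xi^\ast$ as in~\eqref{eq:critical} exists, and Theorem~\ref{thm:criterion} gives (c).
\end{proof}

\begin{corollary}
In every odd dimension at least five, there is a compact real analytic strongly pseudoconvex hypersurface that is Bergman logarithmically flat and has no obstruction flat nonempty open subset.
\end{corollary}

\begin{proof}
Take $S_a$ with $a=(1,\dots,1,2)$.
\end{proof}

\begin{remark}
The function $F$ in the proof of Theorem~\ref{thm:main} is the log-partition function of a multinomial model. Its likelihood equations $\nabla F(\xi)=\sum_ip_ib_i$ can be solved in closed form, even for complex data $p$. The point $\xi^\ast$ is a solution for data with a negative entry, and it corresponds to no real point of the hypersurface.
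\end{remark}

\section{Examples with nonzero obstruction}\label{sec:examples}

We close with three examples in real dimension five, collected in Table~\ref{tab:examples}.

\begin{example}\label{ex:compact}
Let $a=(1,2)$ and $\epsilon=1$. Then $S_a$ is a circle bundle over the blow-up of $\PP^2$ at a point. Formula~\eqref{eq:kernel} becomes
\[
K=\frac{2\kappa\,(2+s_1+4s_2)}{\pi^3\,(1-s_1-s_2)^4}.
\]
Here $F=\log(e^\xi+e^{2\xi})$. Its derivative $(1+2e^\xi)/(1+e^\xi)$ vanishes at $e^\xi=-1/2$, where $p=(2,-1)$ and $F''=-2$.
\end{example}

\begin{example}\label{ex:bounded}
The same weights with $\epsilon=-1$ give the bounded pseudoconvex domain
\[
\Big\{(u,v_1,v_2)\in\CC^3\ :\ |u|<1,\ \ \frac{|v_1|^2}{1-|u|^2}+\frac{|v_2|^2}{(1-|u|^2)^2}<1\Big\}.
\]
Its Bergman kernel is
\[
K=\frac{2\kappa^5\,(4-s_1+2s_2)}{\pi^3\,(1-s_1-s_2)^4}.
\]
By Theorem~\ref{thm:main}(c), no boundary point with $|u|<1$ has a neighborhood on which a smooth defining function satisfies $J(h)=1$. For comparison, the weights $a=(1,1)$ give the unit ball, and~\eqref{eq:kernel} reduces to its usual kernel.
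\end{example}

\begin{example}\label{ex:simanca}
The Burns--Simanca metric on the blow-up of $\CC^2$ at the origin has potential $|y|^2+\log|y|^2$ for $y\in\CC^2\setminus\{0\}$. Cannas Aghedu and Loi showed that all its positive integer multiples have constant Bergman density \cite{CL19}. In the coordinates $y=(e^{z_1},z_2e^{z_1})$, the potential has the form~\eqref{eq:twisted} with $F=e^\xi+\xi$ and $\sigma=\log(1+|z_2|^2)$. Theorem~\ref{thm:criterion} applies at $\xi^\ast=\pi i$. So even constant Bergman densities do not make the circle bundle obstruction flat.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{ccccl}
\toprule
Ex. & $F(\xi)$ & $e^{\xi^\ast}$ & $F''(\xi^\ast)$ & Feature\\
\midrule
\ref{ex:compact} & $\log(e^\xi+e^{2\xi})$ & $-1/2$ & $-2$ & Compact, rational Bergman kernel\\
\ref{ex:bounded} & $\log(e^\xi+e^{2\xi})$ & $-1/2$ & $-2$ & In $\CC^3$, rational Bergman kernel\\
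\ref{ex:simanca} & $e^\xi+\xi$ & $-1$ & $-1$ & Constant Bergman densities\\
\bottomrule
\end{tabular}
\medskip
\caption{Hypersurfaces that are not obstruction flat.}
\label{tab:examples}
\end{table}

Our results do not decide Ramadanov's conjecture, which predicts that a smoothly bounded strongly pseudoconvex domain in $\CC^{n+1}$ with Bergman logarithmically flat boundary has spherical boundary. The hypersurfaces $S_a$ lie in vector bundles over $\PP^1$, and $\Sigma_a^{-1}$ omits a circle from the boundary of $\Omega_a^{-1}$.

\begin{thebibliography}{EXX25}

\bibitem[BFS99]{BFS99} H.~P. Boas, S.~Fu, and E.~J. Straube. The Bergman kernel function: explicit formulas and zeroes. \emph{Proc. Amer. Math. Soc.} 127 (1999).

\bibitem[BS76]{BS76} L.~Boutet de Monvel and J.~Sj\"ostrand. Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}. \emph{Ast\'erisque} 34--35 (1976).

\bibitem[Cal53]{Cal53} E.~Calabi. Isometric imbedding of complex manifolds. \emph{Ann. of Math.} 58 (1953).

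\bibitem[CE18]{CE18} S.~N. Curry and P.~Ebenfelt. Bounded strictly pseudoconvex domains in $\CC^2$ with obstruction flat boundary. arXiv:1803.09053.

\bibitem[CL19]{CL19} F.~Cannas Aghedu and A.~Loi. The Simanca metric admits a regular quantization. \emph{Ann. Global Anal. Geom.} 56 (2019).

\bibitem[CY80]{CY80} S.-Y. Cheng and S.-T. Yau. On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation. \emph{Comm. Pure Appl. Math.} 33 (1980).

\bibitem[Eng01]{Eng01} M.~Engli\v s. Pseudolocal estimates for $\bar\partial$ on general pseudoconvex domains. \emph{Indiana Univ. Math. J.} 50 (2001); erratum, 53 (2004).

\bibitem[EXX22]{EXX22} P.~Ebenfelt, M.~Xiao, and H.~Xu. K\"ahler--Einstein metrics and obstruction flatness of circle bundles. arXiv:2208.13367.

\bibitem[EXX25]{EXX25} P.~Ebenfelt, M.~Xiao, and H.~Xu. Bergman kernels over polarized K\"ahler manifolds, Bergman logarithmic flatness, and a question of Lu--Tian. arXiv:2510.22169.

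\bibitem[EZ10]{EZ10} M.~Engli\v s and G.~Zhang. Ramadanov conjecture and line bundles over compact Hermitian symmetric spaces. \emph{Math. Z.} 264 (2010).

\bibitem[Fef74]{Fef74} C.~Fefferman. The Bergman kernel and biholomorphic mappings of pseudoconvex domains. \emph{Invent. Math.} 26 (1974).

\bibitem[Fef76]{Fef76} C.~Fefferman. Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains. \emph{Ann. of Math.} 103 (1976).

\bibitem[Gra87a]{Gra87a} C.~R. Graham. Scalar boundary invariants and the Bergman kernel. In \emph{Complex Analysis II}, Lecture Notes in Math. 1276, Springer, 1987.

\bibitem[Gra87b]{Gra87b} C.~R. Graham. Higher asymptotics of the complex Monge--Amp\`ere equation. \emph{Compositio Math.} 64 (1987).

\bibitem[Hir00]{Hir00} K.~Hirachi. Construction of boundary invariants and the logarithmic singularity of the Bergman kernel. \emph{Ann. of Math.} 151 (2000).

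\bibitem[Huo17]{Huo17} Z.~Huo. The Bergman kernel on some Hartogs domains. \emph{J. Geom. Anal.} 27 (2017).

\bibitem[Lee26]{Lee26} C.-H. Lee. Projectively induced K\"ahler--Einstein metrics on compact threefolds. arXiv:2612.40889.

\bibitem[Lig89]{Lig89} E.~Ligocka. On the Forelli--Rudin construction and weighted Bergman projections. \emph{Studia Math.} 94 (1989).

\bibitem[LM82]{LM82} J.~Lee and R.~Melrose. Boundary behaviour of the complex Monge--Amp\`ere equation. \emph{Acta Math.} 148 (1982).

\bibitem[LMZ14]{LMZ14} A.~Loi, R.~Mossa, and F.~Zuddas. The log-term of the disc bundle over a homogeneous Hodge manifold. arXiv:1402.2089.

\bibitem[LS26]{LS26} Z.~Lu and Y.~Shi. Local rigidity of Bergman logarithmic flatness on compact Hermitian symmetric spaces. arXiv:2611.14507.

\bibitem[Xia23]{Xia23} M.~Xiao. A new Poincar\'e type rigidity phenomenon with applications. arXiv:2309.13768.

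\end{thebibliography}

\end{document}
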